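# By All Means: A Dimension-Free Kadets Inequality for Small Spherical Caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets's theorem says that if convex sets cover a Euclidean ball, then their inradii sum to at least its radius. The Bezdek–Schneider conjecture asks for the same inequality when the ball is a spherical cap of radius $R$. A volume argument proves it for $R\ge\pi/2$, but gives no comparable bound for smaller caps in high dimension.

Our main result is that the conjecture holds for every $R\le\pi/8$, in every dimension and for any finite number of convex sets. We find an uncovered point by minimizing a penalized version of the *angular mean* objective. We do not settle the range $\pi/8<R<\pi/2$. There we prove that the inradii sum to at least $\sin R$, and we show that $\pi/8$ is the exact limit of the penalties we use.

## 1 Introduction

How thin can convex sets be if together they cover a ball? For slabs this is Tarski's plank problem, solved by Bang (1951). Kadets (2005) found the right statement for arbitrary convex sets: their *inradii* must sum to at least the radius of the ball. This is much stronger than the plank theorem for a ball, because the width of an $n$-dimensional simplex can exceed its inradius by a factor of order $\sqrt n$.

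On the sphere, the plank problem becomes Fejes Tóth's zone conjecture, which Jiang and Polyanskii (2017) proved. The spherical form of Kadets's theorem is less well understood. Bezdek and Schneider (2010) established it for caps of radius at least $\pi/2$. The case of smaller caps appears as Problem 6.2 of Akopyan and Karasev (2012), as Problem 7.3.5 of Bezdek (2013), and as Conjecture 5 of Jiang and Polyanskii (2017). The survey of Bezdek and Lángi (2024) lists it as open.

Both standard methods run into trouble here. Volume arguments fail because a thin convex set can contain almost all of a small high-dimensional cap. Bang's method adds one vector per set, and on the sphere this keeps track of sines of angles. The conjecture is about the angles themselves, and it leaves no room for error: slicing a cap along a diameter gives equality, whatever the number and thickness of the slices.

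A similar difficulty arises in preference aggregation. Baharav, Boehmer, Flanigan and Wittmann (2026) show that the *angular mean*, which minimizes a weighted sum of squared angles, lies within $(1-\alpha)\pi$ of every input point of weight $\alpha$. The normalized arithmetic mean has no such guarantee. Their bound is exactly linear in the weights, which is the behavior the covering problem needs. This suggests the following question, which we answer positively for all caps of radius at most $\pi/8$.

> **Research Question:** *If finitely many convex sets cover a spherical cap smaller than a hemisphere, must their inradii sum to at least its radius, regardless of the dimension?*

### 1.1 Approach, Contributions, and Related Work

In Section 2 we define $\mathrm{cost}^*(R)$, the least total inradius of a convex covering of a cap of radius $R$, taken over all dimensions. The goal is to show that $\mathrm{cost}^*(R)=R$.

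Our approach comes from the proof of Theorem 3.3 in Baharav et al. (2026). They compare a minimizer with a competitor on a great circle through it. Toponogov's inequality bounds the change in squared distance by its Euclidean counterpart, and first-order optimality cancels the linear terms. What remains is a quadratic loss, which a badly treated input can outweigh by itself. We arrange for a convex set that contains the minimizer to play the part of this input.

**Contribution 1: Small caps satisfy the Kadets inequality.** We prove that $\mathrm{cost}^*(R)=R$ for all $R\le\pi/8$ (Theorem 3.1). For a cap with center $o$, the uncovered point is a minimizer of
$$F(x)=\tfrac12\,d(x,o)^2-\sum_i w_i\,u_i(x).$$
Here $w_i$ is slightly larger than the inradius of the $i$-th set. The function $u_i$ is a *guard* for that set: it is convex, 1-Lipschitz, and sharply bent at every point of the set. The main work is to construct guards on the sphere with no loss in the constant (Theorem 3.4).

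**Contribution 2: The possibility of larger caps.** The sharp inequality extends to $R<\pi/4$ when the inscribed caps are close enough to the center (Corollary 4.1). For every $R>\pi/8$, however, there are convex sets with no guard of the required strength (Theorem 4.2). For all $R<\pi/2$ we prove that $\mathrm{cost}^*(R)\ge\sin R$ (Proposition 4.3).

**Related Work.** The closest result is that of Bezdek and Schneider (2010), who bound the volume of a convex set by that of a lune with the same inradius. Akopyan and Karasev (2012) revisit this argument and show that the hyperbolic analog is false. For coverings by lunes, the conjecture follows from the zone theorem of Jiang and Polyanskii (2017). That theorem was reproved for equal widths, and extended, by Ortega-Moreno (2021), Polyanskii (2021), and Glazyrin, Karasev and Polyanskii (2023). These results do not control the inradii of general convex sets. We know of no earlier proof, for any fixed radius below $\pi/2$, that works in every dimension.

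Several of our ingredients are borrowed. Finding an uncovered point by quadratic optimization is due to Bang (1951). Describing a convex set by the contact directions of its inscribed ball is the approach of Kadets (2005), developed further by Balitskiy (2020). We round off corners with the function of Huber (1964).

## 2 Model & Preliminaries

Let $S^n\subset\mathbb R^{n+1}$ be the unit sphere, with angular distance $d(x,y)=\arccos\langle x,y\rangle$. For a unit vector $\tau\perp x$, write $\gamma_{x,\tau}(s)=x\cos s+\tau\sin s$. For $y\ne-x$, let $\log_xy$ be the tangent vector at $x$ that has length $d(x,y)$ and points toward $y$.

**Caps and Convex Sets.** A *cap* is a set $B(o,R)=\{x\in S^n:d(x,o)\le R\}$. Throughout, $B=B(o,R)$ with $0<R<\pi/2$. A *convex set* is the intersection of $S^n$ with a closed convex cone. Its *inradius* $r(K)$ is the largest radius of a cap that it contains, and such a cap is an *inball*. Sets with empty interior have inradius $0$.

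**Coverings.** A *convex covering* of $B$ is a finite family of convex sets whose union contains $B$. We charge each set only for its part inside $B$. This makes lower bounds stronger than the conjecture requires.

**Definition 2.1 (Covering Cost).** $\mathrm{cost}^*(R)$ is the infimum of $\sum_i r(K_i\cap B)$ over all $n\ge1$ and all convex coverings $K_1,\dots,K_N$ of a cap $B\subset S^n$ of radius $R$.

The cap covers itself, so $\mathrm{cost}^*(R)\le R$. Many other coverings have the same cost. Fix a unit vector $e\perp o$, and slice $B$ according to the polar angle of $(\langle x,o\rangle,\langle x,e\rangle)$, which ranges over $[-R,R]$. A slice of angle $2r_i$ is convex and has inradius $r_i$. Hence every decomposition $R=r_1+\dots+r_N$ is realized.

### 2.1 Preliminaries

We use Toponogov's hinge comparison between the sphere and the plane in the following form.

**Lemma 2.2 (Toponogov; see Meyer, 1989).** *If $x,o\in S^n$ are not antipodal, $\tau\perp x$ is a unit vector, and $0\le s\le\pi$, then*
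$$d(\gamma_{x,\tau}(s),o)^2\le d(x,o)^2-2s\langle\tau,\log_xo\rangle+s^2 .$$

The next lemma is standard, and it is all we need to know about a convex set. Its proof is in Appendix A.

**Lemma 2.3 (Contact Directions).** *Let $C\subseteq B$ be convex with inball $B(m,r)$, where $r>0$. There is a nonempty compact set $P$ of unit vectors orthogonal to $m$ such that $h(x):=\max_{p\in P}\langle x,p\rangle$ satisfies*
$$h(x)\ge0\ \text{ for all }x\in\mathbb R^{n+1},\qquad h(x)\le\langle x,m\rangle\tan r\ \text{ for all }x\in C.$$

## 3 Small Caps Satisfy the Kadets Inequality

**Theorem 3.1 (Main Result).** *Let $0<R\le\pi/8$ and $n\ge1$. If convex sets $K_1,\dots,K_N$ cover a cap $B\subset S^n$ of radius $R$, then*
$$\sum_{i=1}^N r(K_i\cap B)\ \ge\ R .$$
*Equivalently, $\mathrm{cost}^*(R)=R$.*

By passing to an inball, one may replace $B$ with any convex set of inradius $R\le\pi/8$.

The proof has two steps: guards yield an uncovered point, and guards exist. Full proofs are in Appendix B. For $u:B\to\mathbb R$, call a vector $\nu\perp x$ a *subgradient* of $u$ at $x$ if
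$$|\nu|\le1\qquad\text{and}\qquad u(y)\ge u(x)+\langle\nu,\log_xy\rangle\quad\text{for all }y\in B .$$
Note that the norm bound is part of our definition.

**Definition 3.2 (Guard).** Let $C\subseteq B$ and $t>0$. A function $u:B\to\mathbb R$ is a *$t$-guard* for $C$ if the following hold.

- **(G1)** $u$ has a subgradient at every point of $B$.
- **(G2)** For every $x\in C\cap\operatorname{int}B$, there are a subgradient $\nu$ at $x$ and a unit vector $\tau\perp x$ such that
$$u(\gamma_{x,\tau}(s))\ge u(x)+s\langle\nu,\tau\rangle+\frac{s^2}{2t}-o(s^2)\qquad\text{as }s\downarrow0 .$$

Condition (G1) implies that $u$ is 1-Lipschitz and convex along arcs in $B$.

**Theorem 3.3 (The Penalized Mean Avoids Guarded Sets).** *For $i=1,\dots,N$, let $u_i$ be a $t_i$-guard for $C_i\subseteq B$, and let $w_i>t_i$ with $\sum_iw_i<R$. Then every minimizer $x$ of*
$$F(y)=\tfrac12\,d(y,o)^2-\sum_iw_iu_i(y)$$
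*over $B$ lies in $\operatorname{int}B$ and in none of the $C_i$. Moreover, $\log_xo=-\sum_iw_i\nu_i$ for every choice of subgradients $\nu_i$ of $u_i$ at $x$.*

*Proof Sketch.* On the boundary of $B$, the first term pulls inward with force $R$, which exceeds the total force of the guards. So $x$ is interior and the forces balance. By Lemma 2.2 and this balance, a step of length $s$ in any direction increases $F$ by at most $s^2/2$. If $x\in C_j$, then a step in the direction given by (G2) also gains about $w_js^2/(2t_j)$, which is more. ∎

It remains to find a $t$-guard for each $t$ slightly above the inradius.

**Theorem 3.4 (Existence of Guards).** *Let $C\subseteq B$ be convex with inball $B(m,r)$, where $r>0$, and suppose that $R+d(o,m)<\pi/4$. Then $C$ has a $t$-guard for every $t\in(r,\pi/4)$.*

*Proof Sketch.* In Euclidean space one would take the largest signed distance to the hyperplanes $p^\perp$, $p\in P$, and round off its corner at zero. On the sphere, the distance to a great subsphere is not convex. We use the distance to a *point* instead. For each $p\in P$, let $q_p=(m-p)/\sqrt2$ be the point at distance $\pi/4$ behind $m$. Our guard is a rounded version of $\max_pd(x,q_p)$.

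The distance $\pi/4$ balances two requirements. The function $d(\cdot,q_p)$ is convex only within $\pi/2$ of $q_p$, so the points $q_p$ should be close to $m$. But if they are too close, the corner of the maximum flattens quickly as we move away from $m$. Some flattening is affordable, because Lemma 2.3 shows that $C$ itself narrows by the factor $\langle x,m\rangle$. At distance $\pi/4$, these two effects agree to second order at $m$, and elsewhere the comparison is in our favor. ∎

If $R\le\pi/8$, every inball inside $B$ satisfies $R+d(o,m)\le2R-r<\pi/4$. The two theorems then give Theorem 3.1.

## 4 The Possibility of Larger Caps

The bound $\pi/8$ enters only through the hypothesis of Theorem 3.4. The same proof therefore handles larger caps when the inballs are near the center.

**Corollary 4.1.** *Let $R<\pi/4$, and let $K_1,\dots,K_N$ be a convex covering of $B$. Suppose that each $K_i\cap B$ with nonempty interior has an inball whose center is at distance less than $\pi/4-R$ from $o$. Then $\sum_ir(K_i\cap B)\ge R$.*

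One might hope to remove the extra hypothesis by building better guards. This cannot be done, even on $S^2$.

**Theorem 4.2 (Impossibility of Better Guards).** *Let $n=2$, and let $m\in\operatorname{int}B$ satisfy $R+d(o,m)>\pi/4$. There is $\lambda>1$ such that, for all sufficiently small $r>0$, some convex set $C\subseteq B$ with inball $B(m,r)$ has no $\lambda r$-guard. Such a point $m$ exists whenever $R>\pi/8$.*

*Proof Sketch.* Guards for thinner and thinner lunes centered at $m$ converge to a convex function with a corner along an arc. The corner uses almost all of the available slope, so the function can grow only slowly along the arc. This forces it to be strictly concave in some direction at distance greater than $\pi/4$ from $m$. ∎

Theorem 4.2 limits the method and is not evidence against the conjecture. If we replace angles with linear forms in $\mathbb R^{n+1}$, convexity holds everywhere, but sharpness is lost. This direct adaptation of the Bang–Kadets argument proves the conjecture up to a factor of $\pi/2$ in the remaining range.

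**Proposition 4.3.** *For all $0<R<\pi/2$, we have $\mathrm{cost}^*(R)\ge\sin R$.*

Both proofs are in Appendix C.

## 5 Discussion

The Bezdek–Schneider conjecture is now known in all dimensions for $R\le\pi/8$ and for $R\ge\pi/2$. The two proofs are very different: ours examines one carefully chosen point, while the volume argument averages over the whole sphere. The range in between remains open in general dimension.

Theorem 4.2 shows that a proof along our lines must give up either the convexity or the Lipschitz bound of the guards. There is some room to do so. Lemma 2.2 is strict in directions transverse to the ray from $o$, and our argument never uses this slack.

## A Appendix for Section 2

### Proof of Lemma 2.3

Let $P$ be the set of unit vectors $p\perp m$ with $\gamma_{m,p}(r)\in\partial C$. This set is compact.

Fix $p\in P$. A half-space supporting the cone over $C$ at $\gamma_{m,p}(r)$ also supports the inball there. Its outer normal is therefore $p\cos r-m\sin r$. This gives $\langle x,p\rangle\le\langle x,m\rangle\tan r$ for all $x\in C$.

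It remains to show that every unit vector $v\perp m$ has $\langle v,p\rangle\ge0$ for some $p\in P$. For small $s>0$, the point $m_s=\gamma_{m,v}(s)$ lies in $C$. Since $r$ is the inradius, some $y_s\in\partial C$ is within distance $r$ of $m_s$. Thus
$$\langle m,y_s\rangle\cos s+\langle v,y_s\rangle\sin s\ \ge\ \cos r\ \ge\ \langle m,y_s\rangle ,$$
which forces $\langle v,y_s\rangle\ge0$. A limit point $y\in\partial C$ of the $y_s$, as $s\downarrow0$, satisfies $\langle m,y\rangle=\cos r$ and $\langle v,y\rangle\ge0$. So $y=\gamma_{m,p}(r)$ for some $p\in P$ with $\langle v,p\rangle\ge0$. ∎

## B Appendix for Section 3

### B.1 Proof of Theorem 3.1 and Corollary 4.1

Put $C_i=K_i\cap B$, and discard those $C_i$ that have empty interior. The discarded sets are nowhere dense and the others have a closed union, so the others still cover $B$.

Let $B(m_i,r_i)$ be an inball of $C_i$. In Theorem 3.1 we have $R+d(o,m_i)\le2R-r_i<\pi/4$. In Corollary 4.1 we choose the inballs given by the hypothesis, so again $R+d(o,m_i)<\pi/4$.

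Suppose that $\sum_ir_i<R$. Choose $\lambda>1$ with $\lambda^2\sum_ir_i<R$, and set $t_i=\lambda r_i$ and $w_i=\lambda^2r_i$. Then $r_i<t_i<R<\pi/4$, so Theorem 3.4 gives a $t_i$-guard for each $C_i$. Theorem 3.3 now gives a point of $B$ outside every $C_i$, a contradiction. ∎

### B.2 Proof of Theorem 3.3

The function $F$ is continuous, so it has a minimizer $x\in B$. Choose any subgradients $\nu_i$ of $u_i$ at $x$, and let
$$Z=\log_xo+\sum_iw_i\nu_i .$$
By Lemma 2.2 and the subgradient inequalities, for small $s>0$ with $\gamma_{x,\tau}(s)\in B$,
$$F(\gamma_{x,\tau}(s))-F(x)\le-s\langle\tau,Z\rangle+\frac{s^2}{2}.\tag{1}$$

Suppose that $x\in\partial B$, and let $\tau$ point toward $o$. Then $\langle\tau,Z\rangle\ge R-\sum_iw_i>0$, so (1) contradicts minimality. Hence $x\in\operatorname{int}B$. Every direction $\tau$ is now allowed in (1), and so $Z=0$.

Finally, suppose that $x\in C_j$. Take $\nu_j$ and $\tau$ from (G2). For the $j$-th term, use (G2) in place of the subgradient inequality. Since $Z=0$, we obtain
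$$F(\gamma_{x,\tau}(s))-F(x)\le\frac{s^2}{2}\Big(1-\frac{w_j}{t_j}\Big)+o(s^2).$$
This is negative for small $s>0$, which again contradicts minimality. ∎

### B.3 Proof of Theorem 3.4

We first build a function of two variables. For $0\le\theta<\pi/2$, set
$$A(\theta)=\frac\pi4+\begin{cases}\dfrac{\theta^2+t^2}{2t},&\theta\le t,\\[2mm] \theta,&\theta\ge t.\end{cases}$$
Then $A$ is $C^1$ with $A'(\theta)=\min(\theta/t,1)$, and
$$\frac\pi4+\frac t2\le A(\theta)<\frac\pi2\qquad\text{for }0\le\theta<\frac\pi4 .\tag{2}$$

On the half-plane $X>0$, write $(X,Y)=(\sigma\cos\theta,\sigma\sin\theta)$ and define
$$G(X,Y)=\sigma f(\theta),\qquad f(\theta)=\begin{cases}\cos A(\theta),&\theta\ge0,\\ \cos A(0)\cos\theta,&\theta\le0.\end{cases}$$

**Lemma B.1.** *The function $G$ is $C^1$, positively homogeneous, concave, and nonincreasing in $Y$. If $\theta<t$, then $|\nabla G|<1$. If $\theta\ge t$, then $\nabla G=(1,-1)/\sqrt2$.*

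*Proof.* Both formulas for $f$ have derivative $0$ at $\theta=0$, so $f$ and $G$ are $C^1$. Let $e_\theta=(-\sin\theta,\cos\theta)$. Away from the rays $\theta=0$ and $\theta=t$,
$$\nabla^2G=\frac{f''+f}{\sigma}\,e_\theta e_\theta^{\mathsf T}.\tag{3}$$
We have $f''+f=0$ for $\theta<0$ and for $\theta>t$. For $0<\theta<t$,
$$f''+f=-\frac{\sin A}{t}+(1-A'^2)\cos A.\tag{4}$$
This is negative, because $t<1$ and $\sin A\ge\cos A>0$. So $G$ is concave.

Since $G$ is concave and does not depend on $Y$ when $Y\le0$, it is nonincreasing in $Y$.

For $\theta\le0$, the gradient is $(\cos A(0),0)$. For $0\le\theta<t$, its squared norm is $\cos^2A+A'^2\sin^2A<1$. For $\theta\ge t$, we have $G=\sigma\cos(\theta+\pi/4)=(X-Y)/\sqrt2$. ∎

**The guard.** Take $P$ and $h$ from Lemma 2.3. Every $y\in B$ has $d(y,m)<\pi/4$. Also $h(y)\ge0$ and $\langle y,m\rangle^2+h(y)^2\le1$. So the point $(\langle y,m\rangle,h(y))$ has polar coordinates $0<\sigma\le1$ and $0\le\theta<\pi/4$. By (2),
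$$W(y):=G\big(\langle y,m\rangle,h(y)\big)\in(0,1).$$
We claim that $u=\arccos W$ is a $t$-guard for $C$.

Fix $x\in B$, and choose $p\in P$ with $\langle x,p\rangle=h(x)$. From now on, $(\sigma,\theta)$ denotes the polar coordinates of $(\langle x,m\rangle,\langle x,p\rangle)$. Let $(G_X,G_Y)$ be the gradient of $G$ at that point, and put
$$W_p(y)=G\big(\langle y,m\rangle,\langle y,p\rangle\big),\qquad q=G_X\,m+G_Y\,p .$$
Then
$$0<W(y)\le W_p(y)\le\langle y,q\rangle\quad\text{for all }y\in B,\qquad W(x)=W_p(x)=\langle x,q\rangle.\tag{5}$$
Here $W\le W_p$ holds because $G$ is nonincreasing in $Y$. The bound $W_p\le\langle\cdot,q\rangle$ holds because $G$ is concave and homogeneous.

**Verifying (G1).** We first note that $\langle y,q\rangle<1$ on $B$. Indeed, by Lemma B.1, either $|q|<1$ or $q=(m-p)/\sqrt2$. In the second case $d(q,m)=\pi/4$, so $q\notin B$.

Hence $v(y)=\arccos\langle y,q\rangle$ is smooth on $B$, with values in $(0,\pi/2)$. Along a unit-speed arc $\gamma$ in $B$, the function $g=\langle\gamma,q\rangle$ satisfies $g''=-g$ and $g^2+g'^2\le|q|^2\le1$. Differentiating $\cos v=g$ gives
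$$v'^2=\frac{g'^2}{1-g^2}\le1,\qquad v''=(1-v'^2)\cot v\ge0 .$$
So $v$ is convex along arcs in $B$, and its spherical gradient $\nu$ at $x$ has norm at most $1$. By (5), $u\ge v$ on $B$ with equality at $x$. Therefore $\nu$ is a subgradient of $u$ at $x$.

**Verifying (G2).** Now let $x\in C\cap\operatorname{int}B$. Lemma 2.3 gives $0\le\theta\le r<t$. Take
$$\tau=-m\sin\theta+p\cos\theta ,$$
which is a unit vector orthogonal to $x$. Put $g(s)=W_p(\gamma_{x,\tau}(s))$ and $\varphi(s)=\arccos g(s)$. By (5), $u(\gamma_{x,\tau}(s))\ge\varphi(s)$, with equality at $s=0$. Also $g'(0)=\langle\tau,q\rangle$, so $\varphi'(0)=\langle\nu,\tau\rangle$. It therefore suffices to show that $\varphi''(0)\ge1/t$. All second derivatives below are taken from the right.

Let $z(s)$ be the projection of $\gamma_{x,\tau}(s)$ to the plane spanned by $m$ and $p$. Then $z'(0)=e_\theta$ and $z''=-z$. For small $s\ge0$, the polar angle of $z(s)$ stays in $[0,t)$, where $f$ is given by a single smooth formula. Homogeneity and (3) give
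$$g(0)=\sigma f,\qquad g'(0)=f',\qquad g''(0)+g(0)=\frac{f''+f}{\sigma}.$$

In what follows, $A$ and $A'$ are evaluated at $\theta$, and $\varphi$ and its derivatives are evaluated at $0$. Differentiating $\cos\varphi=g$ twice and using (4), we get
$$\varphi'=\frac{A'\sin A}{\sin\varphi},\qquad \varphi''=(1-\varphi'^2)\,\frac{\sigma\cos A}{\sin\varphi}+\frac{1}{\sigma\sin\varphi}\Big(\frac{\sin A}{t}-(1-A'^2)\cos A\Big).$$
Since $0<\cos\varphi=\sigma\cos A\le\cos A$, we have $\sin\varphi\ge\sin A$, and hence $\varphi'^2\le A'^2$. Write $c=\cot A>0$ and $\delta=1-\sigma^2\in[0,1)$. Then
$$\varphi''\ \ge\ \frac{1}{\sigma\sin\varphi}\Big(\frac{\sin A}{t}-\delta(1-A'^2)\cos A\Big)\ \ge\ \frac1t\cdot\frac{\sin A}{\sigma\sin\varphi}\,(1-tc\delta).\tag{6}$$

This is where the choice of $\pi/4$ matters. By (2),
$$\frac{1-c^2}{2c}=\tan\Big(2A-\frac\pi2\Big)\ge\tan t\ge t .$$
Using $\sin^2\varphi=\sin^2A+\delta\cos^2A$, we deduce that
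$$\frac{\sigma^2\sin^2\varphi}{\sin^2A}=(1-\delta)(1+c^2\delta)\le1-(1-c^2)\delta\le1-2tc\delta\le(1-tc\delta)^2 .$$
Each of $t$, $c$ and $\delta$ is less than $1$, so $1-tc\delta>0$. Taking square roots and substituting into (6) gives $\varphi''\ge1/t$. ∎

## C Appendix for Section 4

### C.1 Proof of Theorem 4.2

Let $p$ be the unit tangent vector at $m$ that points toward $o$, chosen arbitrarily if $m=o$. Let $e$ be a unit vector orthogonal to $m$ and $p$. Choose $L\in(\pi/4,\pi/2)$ with $L<R+d(o,m)$, so that $y=\gamma_{m,p}(L)$ lies in $\operatorname{int}B$. For small $r$, the convex set
$$C_r=\{x\in B:|\langle x,p\rangle|\le\langle x,m\rangle\tan r\}$$
has inball $B(m,r)$.

Suppose that the theorem fails for these sets. Then there are $r_k\to0$ and $t_k$-guards $u_k$ for $C_{r_k}$, where $t_k=(1+1/k)r_k$. Normalize so that $u_k(m)=0$. By the Arzelà–Ascoli theorem, we may assume that $u_k\to u$ uniformly. The limit $u$ is 1-Lipschitz and convex along arcs.

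**The limit has a corner.** Fix $s$ with $|s|$ small, and let $b_s=\gamma_{m,e}(s)\in\operatorname{int}B$. We claim that $u$ has subgradients $\nu^+$ and $\nu^-$ at $b_s$ with
$$\langle\nu^+-\nu^-,p\rangle\ge2\cos s.\tag{7}$$

Put $w_k=(1+1/k)t_k$. For $|\zeta|\le3w_k$, let $z_\zeta=\gamma_{b_s,p}(\zeta)$, and minimize $\frac12d(\cdot,z_\zeta)^2-w_ku_k$ over the cap $B(z_\zeta,2w_k)$. For large $k$, this cap lies in $\operatorname{int}B$. Applying Theorem 3.3 to it shows that no minimizer lies in $C_{r_k}$.

Let $I^\pm$ be the set of $\zeta$ for which some minimizer $x$ has $\pm\langle x,p\rangle\ge0$. These two sets are closed, they cover $[-3w_k,3w_k]$, and $\pm3w_k\in I^\pm$. So they share a point $\zeta$. Let $x^\pm$ be the corresponding minimizers. Since they avoid $C_{r_k}$, we have $\pm\langle x^\pm,p\rangle>\langle x^\pm,m\rangle\tan r_k$.

By the last statement of Theorem 3.3, the vector
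$$\nu_k^\pm=-\frac{\log_{x^\pm}z_\zeta}{w_k}=\frac{x^\pm-z_\zeta}{w_k}+O(w_k)$$
is a subgradient of $u_k$ at $x^\pm$, on all of $B$. Hence
$$\langle\nu_k^+-\nu_k^-,p\rangle\ge\frac{\tan r_k}{w_k}\,\langle x^++x^-,m\rangle-O(w_k).$$
As $k\to\infty$, we have $x^\pm\to b_s$, and the right side tends to $2\cos s$. Subsequential limits of $\nu_k^\pm$ are subgradients of $u$ at $b_s$, which proves (7).

**Consequences of the corner.** At $s=0$, inequality (7) forces $\nu^+=p$. Therefore $u(y)\ge L$.

Wherever $s\mapsto u(b_s)$ is differentiable, its derivative equals the component of each $\nu^\pm$ along the arc. By (7), one of these two vectors has a $p$-component of absolute value at least $\cos s$. So the derivative has absolute value at most $|\sin s|$. Integrating gives $u(b_s)\le s^2/2$.

**The contradiction.** Let $y_\varepsilon=\gamma_{y,e}(\varepsilon)$. We have $\langle b_s,y_\varepsilon\rangle=\cos s\cos\varepsilon\cos L+\sin s\sin\varepsilon$, and so
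$$u(y_\varepsilon)\le u(b_s)+d(b_s,y_\varepsilon)\le\frac{s^2}{2}+L+\frac{(s^2+\varepsilon^2)\cos L-2s\varepsilon}{2\sin L}+o(s^2+\varepsilon^2).$$
Choosing $s=\varepsilon/(\sin L+\cos L)$ gives
$$u(y_\varepsilon)\le L-\frac{\sin L-\cos L}{2(\sin L+\cos L)}\,\varepsilon^2+o(\varepsilon^2).$$
Since $L>\pi/4$, we get $u(y_\varepsilon)<u(y)$ for all small $\varepsilon\neq0$ of either sign. This contradicts the convexity of $u$. ∎

### C.2 Proof of Proposition 4.3

As in Appendix B.1, we may assume that $B$ is covered by convex sets $C_i\subseteq B$ with inballs $B(m_i,r_i)$, where $r_i>0$. Suppose that $\lambda^2\sum_ir_i<\sin R$ for some $\lambda>1$, and set $t_i=\lambda r_i$. With $P_i$ from Lemma 2.3, define
$$U_i(y)=\max_{p\in P_i}\int_0^{t_i}\max\{0,\langle y,\,p\cos\alpha-m_i\sin\alpha\rangle\}\,d\alpha\qquad(y\in\mathbb R^{n+1}).$$
Each $U_i$ is convex, positively homogeneous and $t_i$-Lipschitz. In this proof, subgradients are the usual Euclidean ones.

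Let $\mu$ be the minimum of $|y|-\lambda\sum_iU_i(y)$ over the disc $\{y:\langle y,o\rangle=1,\ |y-o|\le\tan R\}$. On the boundary of the disc, the outward derivative of $|y|$ is $\sin R>\lambda\sum_it_i$. So the minimum is attained in the relative interior. By homogeneity, the function
$$\Psi(y)=|y|-\lambda\sum_iU_i(y)-\mu\langle y,o\rangle$$
is nonnegative on the cone over $B$, and it vanishes at some $x\in\operatorname{int}B$.

For any subgradients $g_i$ of $U_i$ at $x$, replacing $U_i(y)$ with $\langle g_i,y\rangle$ gives a smooth upper bound for $\Psi$ that also vanishes at $x$. Its gradient at $x$ must be zero, so
$$x=\lambda\sum_ig_i+\mu o.\tag{8}$$
In particular, each $U_i$ has only one subgradient at $x$.

Choose $j$ with $x\in C_j$, and choose $p\in P_j$ maximizing $\langle x,p\rangle$. This $p$ also attains the maximum in $U_j(x)$. By Lemma 2.3, we can write $(\langle x,m_j\rangle,\langle x,p\rangle)=(\sigma\cos\theta,\sigma\sin\theta)$ with $0\le\sigma\le1$ and $0\le\theta\le r_j$.

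If $\sigma=0$, then $0$ and $\int_0^{t_j}(p\cos\alpha-m_j\sin\alpha)\,d\alpha$ are distinct subgradients of $U_j$ at $x$, which is impossible. So $\sigma>0$, and
$$g_j=\int_0^\theta(p\cos\alpha-m_j\sin\alpha)\,d\alpha=m_j\cos\theta+p\sin\theta-m_j .$$

Let $\tau=-m_j\sin\theta+p\cos\theta$, a unit vector orthogonal to $x$. For small $s>0$, evaluating the integral for this $p$ gives
$$U_j(x+s\tau)\ge\sqrt{\sigma^2+s^2}-\langle x+s\tau,m_j\rangle=\langle g_j,x+s\tau\rangle+\sqrt{\sigma^2+s^2}-\sigma .$$
Combining this with (8), and using $\sigma\le1<\lambda$, we obtain
$$\Psi(x+s\tau)\le\big(\sqrt{1+s^2}-1\big)-\lambda\big(\sqrt{\sigma^2+s^2}-\sigma\big)<0 .$$
This contradicts $\Psi\ge0$. ∎
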